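\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scri}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}

\begin{center}
{\Large\bf QUANTUM DIFFUSION OF LIGHT RAYS NEAR\\[4pt]
COSMOLOGICAL AND BLACK HOLE HORIZONS}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The fluctuations of light rays near the de Sitter, Schwarzschild and Kerr
horizons are calculated in linearized quantum gravity, with no near-horizon
approximation and no subtraction. The observable is the gauge invariant time
delay $T$ of a ray. For a spherical horizon of surface gravity $\kappa$, the
product $\kappa T$ is the fractional change in the ray's affine distance from
the event horizon. We express $T$ in closed form in terms of the radiative data
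on the past horizon and at null infinity, for every spin $|a|<M$. In the
Bunch-Davies and Unruh states, $T$ performs a random walk. For both spherical
horizons, the multipole $l\geq2$ contributes
$(2l+1)[1-2/(l^2+l)]\,\kappa t/S$ to the variance of $\kappa T$ accumulated in
a long time $t$, where $S$ is the horizon entropy. The diffusion constant of the
Kerr horizon is also found exactly. Thus the time-independent estimate of Ford
and Svaiter fails at late times. The effective surface gravity of a
Schwarzschild black hole nevertheless has small, stationary fluctuations.
\end{abstract}

\section{Introduction}

A light ray which reaches a distant observer long after a black hole has formed
must have started exponentially close to the horizon. Hawking's derivation of
black hole radiance \cite{Hawking} rests on this fact, and the same relation
between arrival time and initial position holds in de Sitter space. Since the
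metric is a quantum field, one would like to know how sharply the relation is
defined.

Ford and Svaiter \cite{FS} posed this question for quantized linear
perturbations. They found time delays of Planck size in both spacetimes. For a
black hole of mass $M$, they concluded that the distance of a ray from the
horizon is uncertain by a fraction of order $m_p/M$, throughout the evaporation.
Their treatment of the black hole assumes a dimensional estimate of the
renormalized graviton two-point function in a particular gauge. Later work has
dealt with squeezed graviton states \cite{TF}, gauge invariant time delays in
flat spacetime \cite{BK}, and the variance of the horizon area \cite{PP}. Most
recently, Freivogel, Speranza and Verlinde \cite{FSV} have given a gauge
invariant meaning to Marolf's quantum width of a horizon \cite{Marolf}. They
evaluate it for spherical black holes, in the Rindler approximation and up to
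numerical factors. The BTZ black hole is treated in Ref.~\cite{FM}.

Here we solve the time delay problem exactly within the linearized theory,
including the case of a rotating black hole. This is possible because the
Einstein equations reduce the integral of the metric perturbation along a ray
to terms at its two ends. The variance of the delay turns out to grow linearly
in time, without bound.

The observable and the quantum state are defined in Sect.~\ref{sec:basic}, where
the equations for a spherical horizon are also derived. De Sitter space is the
subject of Sect.~\ref{sec:cosmo}, and the Schwarzschild and Kerr black holes of
Sect.~\ref{sec:BH}. The principal results are Eqs.~(\ref{law}), (\ref{kerrT})
and (\ref{kerrD}). They are compared with earlier work in Sect.~\ref{sec:sum}.

\section{Basic Formalism}
\label{sec:basic}

We use the signature $(-,+,+,+)$ and set $\hbar=c=1$, so that $G=l_p^2$. From
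here on $M$ is a length. As in Ref.~\cite{FS}, only the radiative modes of the
perturbation $h_{ab}$ are quantized; the mass, spin and position of the black
hole are fixed. Classical identities will be derived for wave packets whose
frequencies, both at infinity and on the horizon, avoid zero. They then hold
mode by mode.

\subsection{The Time Delay}

Write the Kerr metric, with $|a|<M$, in outgoing coordinates
$(u,r,\theta,\phi)$. Let
\begin{gather}
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \zeta=r-ia\cos\theta,\qquad
\Sigma=|\zeta|^2, \nonumber\\
R^2=r_+^2+a^2,\qquad \Omega=\frac{a}{R^2},\qquad
\kappa=\frac{r_+-r_-}{2R^2},\qquad S=\frac{\pi R^2}{G}.
\end{gather}
The past horizon $H^-$ is generated by
$\partial_\chi=\partial_u+\Omega\partial_\phi$. The curves of constant
$x=(u,\theta,\phi)$ are null geodesics from $H^-$ to $\scri^+$, with affine
tangent $\ell=\partial_r$ and
\begin{equation}
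-\ell_a dx^a=\vartheta\equiv du-a\sin^2\theta\,d\phi .
\end{equation}

In the perturbed spacetime, each end surface has coordinates fixed by its own
geometry. On $\scri^+$ these are the Bondi coordinates $x_B$ of the rest frame.
On $H^-$ they are coordinates $x_H$ for which $\theta_H$ and $\phi_H-\Omega u_H$
label the generators, and $U=-e^{-\kappa u_H}$ is an affine parameter which
vanishes on the future event horizon. Note that the perturbed $H^-$ has zero
expansion $\Theta$, since the linearized Raychaudhuri equation
$(\partial_\chi+\kappa)\Theta=0$ has no other bounded solution.

Take a null geodesic of the perturbed metric which lies within $O(h)$ of a
background ray, and which has endpoints $x_H$ and $x_B$. Its time delay is
\begin{equation}
T=\vartheta(x_B-x_H). \label{defT}
\end{equation}
The separation $\delta x$ of two neighboring null geodesics has constant
$\ell\cdot\delta x$, so it does not matter which geodesic is taken. In a gauge
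where the end surfaces and their coordinates are undisplaced, the null
condition gives $T=\frac12\int h_{ab}\ell^a\ell^b\,dr$. Thus $T$ is the null
limit of the line integral studied in Ref.~\cite{FS}, with its ends specified
invariantly.

When $a=0$, a ray which arrives at Bondi time $u$ comes from
\begin{equation}
U=-e^{-\kappa(u-T)}. \label{map}
\end{equation}
Hence $\kappa T$ is the fractional change in its affine distance from the event
horizon. The effective surface gravity $-\ddot U/\dot U$, which sets the
instantaneous Hawking temperature \cite{BLSV}, is $\kappa+\delta\kappa$, where
\begin{equation}
\delta\kappa=\partial_u(\partial_u-\kappa)T. \label{dk}
\end{equation}
A dot denotes $\partial_u$.

The coordinates $x_H$ and $x_B$ may still be changed by supertranslations,
rescalings of $U$, and relabelings of generators. These add to $T$ terms which
are constant on the generators of one end surface. We therefore compare two
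groups of rays separated by a time $t$:
\begin{equation}
\Delta T(t)=\int du\,d^2n\,[g(u-t)-g(u)]\,w(\theta,\phi-\Omega u)\,
T(u,\theta,\phi). \label{incr}
\end{equation}
Here $d^2n=\sin\theta\,d\theta\,d\phi$, and $w$ is a smooth real function with
finitely many azimuthal harmonics. The real function $g$ has a smooth, compactly
supported Fourier transform $\hat g(k)=\int g\,e^{iku}du$, with $\hat g(0)=1$.
If $a\neq0$, the support is to lie within $|k|<|\Omega|$. The weight in
Eq.~(\ref{incr}) then integrates to zero along every generator of $H^-$ and of
$\scri^+$, so $\Delta T$ is fully gauge invariant. Our aim is to find the
dimensionless diffusion constant $D[w]$ defined by
\begin{equation}
\kappa^2\langle\Delta T^2\rangle=D[w]\,\frac{\kappa t}{S}+o(t),
\qquad t\to\infty. \label{defD}
\end{equation}

\subsection{The Quantum State}

Let $\delta q$ be the perturbation of the induced metric on $H^-$ in the
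coordinates $x_H$, and let $m$ be the complex vector of the Kinnersley tetrad.
The radiative data on $H^-$, and on $\scri^+$ in a Bondi frame, are
\begin{equation}
\Phi_{\rm up}=R\,(\zeta/\bar\zeta)^2\,\delta q(\bar m,\bar m),\qquad
\Phi_{\rm out}=\lim_{r\to\infty} r\,h(\bar m,\bar m). \label{data}
\end{equation}
The phase in $\Phi_{\rm up}$ is for later convenience. The kinetic term of the
transverse perturbations is $-(\partial h_{AB})^2/64\pi G$. Each $\Phi$ is
therefore $\sqrt{16\pi G}\,(\psi_1+i\psi_2)$, where the $\psi_i$ are real chiral
fields with canonical normalization.

The Unruh state is the vacuum with respect to $U$ on the past horizon, and with
respect to advanced time on $\scri^-$ \cite{Unruh,Kerrstate}. Each normalized
angular mode of $\psi_i$ on $H^-$ then has the symmetrized correlation function
\begin{equation}
\int_0^\infty\frac{dk}{4\pi k}\coth\Bigl(\frac{\pi k}{\kappa}\Bigr)
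\cos k(u-u'), \label{thermal}
\end{equation}
where $k=\omega-m\Omega$ is the frequency conjugate to $\partial_\chi$. This is
to be used with test functions whose integral vanishes. Equivalently, the
operator ${\cal O}=\int du\,d^2n\,\bar F\Phi_{\rm up}+\cc$ has variance
\begin{equation}
\langle{\cal O}^2\rangle=8G\int_{-\infty}^\infty\frac{dk}{k}
\coth\Bigl(\frac{\pi k}{\kappa}\Bigr)\int d^2n\,|\hat F(k)|^2, \label{var}
\end{equation}
where the Fourier transform is taken along the generators. For
$\Phi_{\rm out}$, the factor $k^{-1}\coth(\pi k/\kappa)$ is replaced in each
spheroidal mode by $(1+2{\cal N})/|\omega|$. Here ${\cal N}$ is the Hawking
occupation number, equal for $\omega>0$ to
$\Gamma_{lm}(\omega)/(e^{2\pi k/\kappa}-1)$, and $\Gamma_{lm}$ is the absorption
probability.

Large times will be handled by Fej\'er's formula. If $F$ is bounded, and
continuous at zero, then
\begin{equation}
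\lim_{t\to\infty}\frac1t\int_0^\infty d\omega\,
\frac{4\sin^2(\omega t/2)}{\omega^2}\,F(\omega)=\pi F(0). \label{fejer}
\end{equation}

\subsection{Spherical Horizons}

Consider the static metric with $f=1-2M/r-H^2r^2$ and a horizon at $r_h$. In
this subsection $\kappa=f'(r_h)/2$, which is negative for de Sitter space. We
will need
\begin{equation}
r_h^2f''(r_h)=-2,\qquad r_h(1+\kappa r_h)=3M. \label{bg}
\end{equation}
Only even parity modes contribute to the scalar $T$. Let $Y$ be a real
normalized spherical harmonic with $l\geq2$, and let $q_{AB}$ and $D_A$ refer to
the unit sphere. Put
\begin{equation}
L=l(l+1),\qquad \mu=L-2,\qquad Y_{AB}=(D_AD_B+\tfrac12Lq_{AB})Y.
\end{equation}
Then $D^BY_{AB}=-\frac12\mu D_AY$ and $\int Y^{AB}Y_{AB}\,d^2n=L\mu/2$.

In Bondi-Sachs coordinates the perturbed metric is
\begin{equation}
ds^2=-\Bigl(f+\frac{WY}{r}\Bigr)du^2-2\,du\,dr-2r^2XD_AY\,du\,dx^A
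+r^2(q_{AB}+JY_{AB})\,dx^Adx^B. \label{bondi}
\end{equation}
The $rr$ Einstein equation has been used to set $g_{ur}=-1$. The other two
hypersurface equations \cite{MW} linearize to
\begin{equation}
(r^4X')'=\tfrac12\mu r^2J',\qquad
2W'=\tfrac12L\mu J-Lr^{-2}(r^4X)' ,
\end{equation}
where a prime denotes $\partial_r$. It follows by differentiation that
\begin{equation}
N=W+Lr^2X+\tfrac12Lr^3X'-\tfrac14L\mu\,rJ \label{N}
\end{equation}
is independent of $r$. This is a linearized mass aspect of the kind used by
Christodoulou and Klainerman \cite{CK}. The equation for $W$ now reads
\begin{equation}
W'-W/r=-N/r-LrX. \label{Wp}
\end{equation}

Let the perturbed horizon be $r=r_h+\rho(u)Y$, and evaluate all fields at $r_h$.
This surface is null if
\begin{equation}
W=-2r_h(\dot\rho+\kappa\rho). \label{null}
\end{equation}
Its generator is $n=\partial_u+\dot\rho Y\partial_r+vD^AY\partial_A$, with
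$v=X+\rho/r_h^2$. The Lie derivative of the induced metric along $n$ is
\begin{equation}
r_h^2\bigl[(2\dot\rho/r_h-Lv)\,Yq_{AB}+(\dot J+2v)\,Y_{AB}\bigr].
\end{equation}
The trace part must vanish. In coordinates which move with the generators, the
metric perturbation is then $r_h^2\gamma Y_{AB}$, and
\begin{equation}
X=\frac{2\dot\rho}{Lr_h}-\frac{\rho}{r_h^2},\qquad
\gamma=J+\frac{4\rho}{Lr_h}. \label{gamma}
\end{equation}

The metric (\ref{bondi}) has $\Gamma^u_{ab}=\frac12\partial_rg_{ab}$. The $u$
component of $\nabla_nn=-(\kappa+\delta\kappa\,Y)n$ therefore gives
$\kappa+\delta\kappa\,Y=\frac12\partial_r(f+WY/r)$ at $r_h+\rho Y$. With
Eqs.~(\ref{bg}), (\ref{Wp}) and (\ref{gamma}), this becomes
\begin{equation}
2r_h^2\,\delta\kappa=(\mu-2r_h\partial_u)\rho-N. \label{sph1}
\end{equation}
Similarly, the rotation one-form is $(\nabla_An)^u=\varpi D_AY$, with
$\varpi=\rho/r_h-\frac12r_h^2X'$. Eliminating $X'$ by
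Eqs.~(\ref{N}), (\ref{null}) and (\ref{gamma}), we have
\begin{equation}
L\varpi=(\mu-2\kappa r_h)\rho/r_h-N/r_h-\tfrac14L\mu\gamma .
\end{equation}
The remaining constraint on the horizon is Damour's equation \cite{GJ}. At zero
expansion, it equates the Lie derivative of the rotation one-form to the
gradient of the inaffinity minus the divergence of the shear. The shear is
$\frac12r_h^2\dot\gamma Y_{AB}$, so
$\dot\varpi=-\delta\kappa+\frac14\mu\dot\gamma$. Multiplying by $2Lr_h^2$ and
using Eqs.~(\ref{bg}) and (\ref{sph1}), we obtain
\begin{equation}
(L\mu-12M\partial_u)\rho=L\mu r_h^2\dot\gamma+(L+2r_h\partial_u)N. \label{sph2}
\end{equation}
Equations (\ref{dk}), (\ref{sph1}) and (\ref{sph2}) determine $T$ from $\gamma$
and $N$. The normalization given above implies that $r_h\gamma$ is
$(64\pi G/L\mu)^{1/2}$ times a canonical chiral field.

Ford and Svaiter measure distance from the horizon by the proper time $\tau$ of
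a freely falling observer. On a radial timelike geodesic of the metric
(\ref{bondi}),
\begin{equation}
-\ddot\tau/\dot\tau=\tfrac12\partial_r(f+WY/r),\qquad
2\dot r+f+WY/r=\dot\tau^2 .
\end{equation}
These are the equations for a generator of $H^-$, apart from the term
$\dot\tau^2=O(e^{-2\kappa u})$. Our observable is thus the late time limit of
theirs, in which the proper time left before the observer crosses the horizon
is proportional to $|U|$. It is in the same limit that the Unruh state describes
gravitational collapse.

\section{Cosmological Horizons}
\label{sec:cosmo}

Let $M=0$ and $r_h=1/H$. A geodesic observer at $r=0$ takes the place of
$\scri^+$, and $u$ is this observer's proper time. The lightcones are regular at
their vertices, so $N$ vanishes at $r=0$, and hence everywhere.
Equations~(\ref{sph2}) and (\ref{sph1}) give $\rho=r_h^2\dot\gamma$ and
$\delta\kappa=(\mu/2-r_h\partial_u)\dot\gamma$. By Eq.~(\ref{dk}),
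$(\partial_u+H)T=(\mu/2-r_h\partial_u)\gamma$.

We want the rays which the observer receives, so we reflect $u\to-u$ and
$T\to-T$. Then Eq.~(\ref{map}) holds with $\kappa=H$, and
\begin{equation}
(\partial_u-H)\,T=(\tfrac12\mu H+\partial_u)\,r_h\gamma .
\end{equation}
The Bunch-Davies state is the vacuum with respect to $U$ on the observer's past
horizon, so Eq.~(\ref{thermal}) applies. For $w=Y$ we find
\begin{gather}
\langle\Delta T^2\rangle=\int_0^\infty d\omega\,4\sin^2(\omega t/2)\,
|\hat g(\omega)|^2\,\cP_l(\omega), \label{spec}\\
\cP_l(\omega)=\frac{16G}{L\mu}\,\frac{\omega^2+\mu^2H^2/4}{\omega^2+H^2}\,
\frac{\coth(\pi\omega/H)}{\omega}. \label{dSspec}
\end{gather}
By Eq.~(\ref{fejer}), $\langle\Delta T^2\rangle/t\to4GH\mu/L$. Different
harmonics are uncorrelated, and $S=\pi/GH^2$. Hence, for
$w=\sum w_{lm}Y_{lm}$,
\begin{equation}
D[w]=4\pi\sum_{l\geq2,\,m}\frac{(l-1)(l+2)}{l(l+1)}\,w_{lm}^2 . \label{Dsph}
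\end{equation}
In particular, for one direction on the sky, resolved up to the multipole
$l_{\max}$,
\begin{equation}
\kappa^2\langle\Delta T^2\rangle=\frac{\kappa t}{S}\sum_{l=2}^{l_{\max}}
(2l+1)\,\frac{(l-1)(l+2)}{l(l+1)}+o(t). \label{law}
\end{equation}
The coefficient does not depend upon the sampling function $g$.

This coefficient can be checked in the transverse, tracefree gauge of the flat
slicing. Consider a mode
$h^0_{ij}(1+ip\eta)e^{-ip\eta+i{\bf p}\cdot{\bf x}}$, and a ray received at
conformal time $\eta_1$ from the direction ${\bf n}$. Let
$z={\bf n}\cdot{\bf p}/p$. Then $U\propto\eta_1-I(\eta_1)+I(0)$, where
\begin{equation}
I(\eta_1)=\frac12\int_{-\infty}^{\eta_1}h_{nn}\,d\eta
=\frac{ih^0_{nn}}{2p}\,e^{-ip\eta_1}
\Bigl[\frac{1+ip\eta_1}{1+z}+\frac{1}{(1+z)^2}\Bigr].
\end{equation}
Once $p|\eta_1|\ll1$, the contribution of this mode to $HT$ freezes at
$-h^0_{nn}/[2(1+z)^2]$. In each e-fold, the modes which freeze have mean square
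amplitude $4GH^2/\pi$ in each polarization. The projection onto the multipole
$l$ involves $\int_{-1}^1(1-z)^2P_l''\,dz=2(-1)^l\mu$, and gives the sky average
\begin{equation}
\frac14\cdot\frac{4GH^2}{\pi}\cdot\frac{(2l+1)(2\mu)^2}{4L\mu}
=\frac{(2l+1)\mu}{LS}
\end{equation}
per e-fold, in agreement with Eq.~(\ref{law}).

\section{Black Hole Horizons}
\label{sec:BH}

\subsection{The Schwarzschild Black Hole}

Now let $H=0$, so that $\kappa=1/2r_h$. In a Bondi frame at $\scri^+$ we have
$J\sim c/r$, $X\sim\mu c/4r^2$ and $W\to-2m_B$. The linearized mass loss formula
\cite{MW} is $\dot m_B=L\mu\dot c/8$. Equation~(\ref{N}) then gives
$N=-L\mu c/2$. We insert this in Eqs.~(\ref{sph1}) and (\ref{sph2}) and
eliminate $\rho$. With $\beta_l=12M/L\mu$, the result is
\begin{equation}
(1-\beta_l\partial_u)\,\delta\kappa=(\mu\kappa-\partial_u)\,r_h\dot\gamma
+(\partial_u-\kappa)\,\dot c .
\end{equation}
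By Eq.~(\ref{dk}), the time delay obeys
\begin{equation}
(1-\beta_l\partial_u)\,T=c+\frac{\mu\kappa-\partial_u}{\partial_u-\kappa}\,
r_h\gamma. \label{schT}
\end{equation}
The first term by itself, $T=c$, is the known linearized equation for lightcone
cuts in flat spacetime \cite{FKN}.

The quantities $r_h\gamma$ and $c$ are the values of the Zerilli-Moncrief
function at the two ends of the ray \cite{MP}. Let $\alpha_l(\omega)$ be its
transmission amplitude. Then $c$ is the sum of $\alpha_lr_h\gamma$ and a wave
reflected from $\scri^-$. The latter is uncorrelated with $\gamma$, is in its
vacuum state, and has weight $1-|\alpha_l|^2$. Thus Eq.~(\ref{spec}) holds with
\begin{equation}
\cP_l(\omega)=\frac{16G}{L\mu\,\omega\,(1+\beta_l^2\omega^2)}
\left[\Bigl|\alpha_l-\frac{\mu\kappa+i\omega}{\kappa+i\omega}\Bigr|^2
\coth\frac{\pi\omega}{\kappa}+1-|\alpha_l|^2\right]. \label{schspec}
\end{equation}

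Causality provides a check on Eq.~(\ref{schT}). The factor
$(1-\beta_l\partial_u)^{-1}$ has a pole at $\omega=i/\beta_l$, which would make
$\delta\kappa$ depend upon later data on $H^-$. At this frequency the
Regge-Wheeler equation, which has the same transmission amplitude
\cite{Chandra}, has the solution $(1+6M/\mu r)\,e^{u/\beta_l}$. Hence
$\alpha_l(i/\beta_l)=\mu/(\mu+3)$. This is just the value of
$(\mu\kappa+i\omega)/(\kappa+i\omega)$ there, so the pole cancels.

Since $\cP_l=O(\omega^{-3})$ at high frequency, no sampling in time is needed,
and we may set $\hat g=1$. At low frequency $\alpha_l=O(\omega^{l+1})$
\cite{Page76}, so
\begin{equation}
\cP_l=\frac{16G}{L\mu}\Bigl[\frac{\mu^2\kappa}{\pi\omega^2}+\frac1\omega
+O(1)\Bigr].
\end{equation}
For $w=Y$ it follows that
\begin{equation}
\langle\Delta T^2\rangle=\frac{16G\mu}{L}\,\kappa t
+\frac{32G}{L\mu}\ln\kappa t+O(1),\qquad t\to\infty. \label{schvar}
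\end{equation}
Here $S=\pi/4G\kappa^2$. Therefore Eqs.~(\ref{Dsph}) and (\ref{law}) hold
unchanged for the Schwarzschild black hole.

If the delay had a variance of order $l_p^2$ at all times, as estimated in
Ref.~\cite{FS}, the same would be true of its increments.
Equation~(\ref{schvar}) excludes this. At $t=\epsilon M^3/l_p^2$, with
$\epsilon$ small and fixed, the quadrupole alone contributes $5\epsilon/24\pi$
to Eq.~(\ref{law}). This does not decrease as $M$ grows, whereas the earlier
estimate is of order $l_p^2/M^2$.

No other stationary state restores a uniform bound. By positivity, a symmetrized
spectrum is never less than the one fixed by the commutator, which is
Eq.~(\ref{schspec}) with the $\coth$ replaced by unity. In every stationary
state, therefore,
\begin{equation}
\langle\Delta T^2\rangle\geq\frac{32G(1+\mu^2)}{L\mu}\ln\kappa t-O(1).
\end{equation}

The effective surface gravity behaves differently. When sampled with $g$, each
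of its multipoles has the variance
\begin{equation}
\langle\delta\kappa^2\rangle=\int_0^\infty d\omega\,\omega^2(\omega^2+\kappa^2)\,
|\hat g|^2\,\cP_l(\omega). \label{temp}
\end{equation}
This is finite and independent of time. For fixed $l$ and a sampling time of
order $1/\kappa$, it is of order $\kappa^2/S$. The growth in Eq.~(\ref{law}) is
the accumulation of these small fluctuations over many e-folds of redshift.

\subsection{The Time Delay in the Kerr Spacetime}

When $a\neq0$ the rays twist and do not form null hypersurfaces, so a different
method is needed. We use the radiation gauge $h_{ab}\ell^b=0$. In this gauge
the background rays remain null geodesics. If we write $x_B=x+\xi_B$ and
$x_H=x+\xi_H$, then
\begin{equation}
T=T_I+T_H,\qquad T_I=\vartheta(\xi_B),\qquad T_H=-\vartheta(\xi_H).
\end{equation}
Both terms will be found by following the generators of the end surfaces.

Define
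\begin{equation}
e=\sqrt2\,\bar\zeta\,m=\partial_\theta+ia\sin\theta\,\partial_u
+\frac{i}{\sin\theta}\,\partial_\phi,\qquad \cL_j=e+j\cot\theta ,
\end{equation}
and let $\Pi=e^ap_a$. Null geodesics are generated by the Hamiltonian
${\cal H}=\frac12\Sigma\,(g^{ab}-h^{ab})p_ap_b$, where
\begin{equation}
2{\cal H}=\Delta p_r^2-2[(r^2+a^2)p_u+ap_\phi]p_r+|\Pi|^2
-(Ap_r^2+2Bp_r\Pi+C\Pi^2+\cc). \label{ham}
\end{equation}
Its parameter $s$ is related to the affine parameter by $d\lambda=\Sigma\,ds$.
The perturbation is given in terms of a Hertz potential $\Psi$ by the
construction of Chrzanowski, Cohen and Kegeles \cite{CCK}. With the Kinnersley
spin coefficients inserted, their formula reads
\begin{align}
A&=\cF\Psi,\qquad
\cF=\bar\zeta^{-1}(\zeta\cL_1-2ia\sin\theta)\cL_2, \nonumber\\
B&=-\frac{\zeta}{\bar\zeta}\Bigl[\Bigl(\cL_2-\frac{\Sigma_\theta}{\Sigma}\Bigr)
\partial_r\Psi-\frac{2r}{\Sigma}\cL_2\Psi\Bigr],\qquad
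C=\frac{\zeta}{\bar\zeta}\Bigl(\partial_r-\frac2\zeta\Bigr)\partial_r\Psi,
\label{ABC}
\end{align}
where $\Sigma_\theta=\partial_\theta\Sigma$. The potential satisfies the
Teukolsky equation of spin $-2$,
\begin{equation}
\Delta\,\partial_r^2\Psi-\bigl[2(r^2+a^2)\partial_u+2a\partial_\phi+\Delta'\bigr]
\partial_r\Psi+(6r\partial_u-\Lambda)\Psi=0. \label{teuk}
\end{equation}
Here $\Lambda$ is the second order angular operator whose eigenfunctions are the
spheroidal harmonics $Z_{lm}(\theta,\phi;a\omega)$ of spin $-2$, which we
normalize to unity. Its eigenvalues are the usual separation constants, equal to
$\mu$ when $a\omega=0$.

Our normalization is $\psi_0=-\partial_r^4\bar\Psi$. The other radiative Weyl
scalar is then (Ref.~\cite{BGL}, Eq.~(1.22))
\begin{equation}
\zeta^4\psi_4=-\tfrac14\cK\Psi,\qquad
\cK\Psi\equiv\bar\cL_{-1}\bar\cL_0\bar\cL_1\bar\cL_2\bar\Psi-12M\partial_u\Psi .
\label{psi4}
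\end{equation}
The operator $\cK$ is linear over the reals. In the inner product
${\rm Re}\int du\,d^2n\,\bar F_1F_2$, its first term is symmetric, its second is
antisymmetric, and the two commute. Hence $\cK^T\cK$ is the square of the first
term plus $144M^2\omega^2$. It is diagonal in the $Z_{lm}$, and its eigenvalues
are the Teukolsky-Starobinsky constants $|{\cal C}_{lm}|^2$ \cite{TP}. These are
at least $144M^2\omega^2$, and equal $(L\mu)^2$ at $\omega=0$. Thus $\cK$ is
invertible at all real frequencies. Since $\psi_4$ determines a radiative
perturbation up to gauge \cite{Wald73}, Eq.~(\ref{ABC}) covers all of them.

We begin with $\scri^+$. There $\Psi=r^3\Psi_3+O(r^2)$. Put $y=1/r$ and
$b=\cL_2\Psi_3$. Then $A\sim r^3\cL_1b$, $B\sim-r^2b$, $C=O(1)$, and
$p_r=-y^2p_y$. Up to terms of order $y^2$ or $y\Pi$,
\begin{equation}
2{\cal H}=2p_up_y+|\Pi|^2-\bigl[y(\cL_1b)\,p_y^2+2b\,p_y\Pi+C\Pi^2+\cc\bigr].
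\end{equation}
This is the geodesic Hamiltonian for the metric rescaled by $1/\Sigma$. The
generators of $\scri^+$ have $y=p_u=\Pi=0$. Their tangent is $p_y\hat n$, where
$\hat n$ is the gradient of the conformal factor, and Hamilton's equations give
\begin{equation}
\hat n=\partial_u-(b\,e+\cc),\qquad
\hat n(\ln |p_y|)=\tfrac12\cL_1b+\cc
\end{equation}
The conformal factor of the Bondi frame is $(1+\varepsilon)\Sigma^{-1/2}$, for
some $\varepsilon$ of first order. Its gradient is
$\partial/\partial u_B=(1-\varepsilon)\hat n$. In a Bondi frame this vector is
affinely parametrized, while the affine tangent in that frame is
$(1-2\varepsilon)p_y\hat n$. Therefore
$\partial_u\varepsilon=\hat n(\ln |p_y|)$. We also have
$\partial/\partial u_B=\partial_u-\partial_u\xi_B$. Since $\vartheta(e)=0$, this
gives $\partial_uT_I=\varepsilon$, and so
\begin{equation}
\partial_u^2T_I=\tfrac12\cL_1\cL_2\Psi_3+\cc
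\end{equation}
Finally, $\partial_u^2\Phi_{\rm out}=-2\lim r\psi_4=\frac12\cK\Psi_3$. Hence
\begin{equation}
T_I=\cL_1\cL_2\,\cK^{-1}\Phi_{\rm out}+\cc \label{TI}
\end{equation}

We turn to the horizon, $r=r_++\rho(u,\theta,\phi)$, and leave the complex
conjugate terms understood. The generators have $p=p_r\,d(r-\rho)$. The condition
${\cal H}=0$ becomes
\begin{equation}
2R^2(\partial_\chi+\kappa)\rho=A. \label{rho}
\end{equation}
To first order, Hamilton's equations give
\begin{gather}
\vartheta\Bigl(\frac{dx}{ds}\Bigr)=-(\Sigma+2r_+\rho)\,p_r,\qquad
\frac{d\theta}{ds}=-p_r(\partial_\theta\rho+B), \nonumber\\
\frac{dp_r}{ds}=-p_r^2\bigl(\kappa R^2+\rho+2r_+\partial_u\rho
-\tfrac12\partial_rA\bigr). \label{hameq}
\end{gather}
Here and below $\Sigma$ and $\zeta$ are evaluated at $r_+$. Along a generator,
$dx/du_H=\partial_\chi-\partial_\chi\xi_H$, so that
\begin{equation}
\nu\equiv\vartheta\Bigl(\frac{dx}{du_H}\Bigr)=\frac{\Sigma}{R^2}+\partial_\chi T_H .
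\end{equation}
The first of Eqs.~(\ref{hameq}) shows that
$ds/du_H=-\nu/[(\Sigma+2r_+\rho)p_r]$, and that
$\nu=-p_r\,d\lambda/du_H\propto p_re^{-\kappa u_H}$. We may now compute
$d\ln\nu/du_H$ from each expression for $\nu$:
\begin{equation}
\frac{\Sigma_\theta}{\Sigma}\frac{\partial_\theta\rho+B}{R^2}
+\frac{R^2}{\Sigma}\partial_\chi^2T_H
=-\kappa+\frac{\nu}{\Sigma+2r_+\rho}
\bigl(\kappa R^2+\rho+2r_+\partial_u\rho-\tfrac12\partial_rA\bigr).
\end{equation}
The terms of zeroth order cancel. Those of first order give
\begin{equation}
\frac{R^4}{\Sigma}\partial_\chi(\partial_\chi-\kappa)T_H
=\Bigl(1+2r_+\partial_u-\frac{2\kappa r_+R^2}{\Sigma}\Bigr)\rho
-\tfrac12\partial_rA-\frac{\Sigma_\theta}{\Sigma}(\partial_\theta\rho+B).
\label{TH}
\end{equation}

The right hand side involves only $\Psi$ and $\partial_r\Psi$ on $H^-$. There
Eq.~(\ref{teuk}) reduces to $E_0\partial_r\Psi=E_1\Psi$, where
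\begin{equation}
E_0=2R^2(\partial_\chi+\kappa),\qquad E_1=6r_+\partial_u-\Lambda .
\end{equation}
We can therefore write $\Psi=E_0\partial_\chi Z$ and
$\partial_r\Psi=E_1\partial_\chi Z$ for a single function $Z$, and
Eq.~(\ref{rho}) is solved by $\rho=\cF\partial_\chi Z$. The right hand side of
Eq.~(\ref{TH}) becomes $\cQ\,\partial_\chi Z$, where
\begin{align}
\cQ&=\Bigl(1+2r_+\partial_u-\frac{2\kappa r_+R^2}{\Sigma}\Bigr)\cF
-\frac12\cF E_1-\frac{1}{2\bar\zeta}(\cL_1\cL_2-\cF)E_0
-\frac{\Sigma_\theta}{\Sigma}\,{\cal V}, \nonumber\\
{\cal V}&=\partial_\theta\circ\cF-\frac{\zeta}{\bar\zeta}
\Bigl[\Bigl(\cL_2-\frac{\Sigma_\theta}{\Sigma}\Bigr)E_1
-\frac{2r_+}{\Sigma}\cL_2E_0\Bigr]. \label{Q}
\end{align}

It remains to relate $Z$ to the radiative data. On $H^-$, the vector
$\partial_\chi$ is $\Sigma/R^2$ times the ingoing Kinnersley vector. The
linearized propagation equation for the shear is thus
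\begin{equation}
\tfrac12\partial_\chi(\partial_\chi+\kappa)\,\delta q(\bar m,\bar m)
=-(\Sigma/R^2)^2\,\psi_4 .
\end{equation}
With Eqs.~(\ref{data}) and (\ref{psi4}), this gives $\Phi_{\rm up}=\cK Z/R$.
Adding the two ends, we arrive at the exact time delay,
\begin{equation}
T=\cL_1\cL_2\,\cK^{-1}\Phi_{\rm out}
+\frac{\Sigma}{R^3}\,(\partial_\chi-\kappa)^{-1}\cQ\,\cK^{-1}\Phi_{\rm up}+\cc
\label{kerrT}
\end{equation}

When $a=0$, we have $\cQ=(\mu/2-r_+\partial_u)\cL_1\cL_2$. An even parity mode has
$\Phi_{\rm out}=\frac12c\,\bar\cL_{-1}\bar\cL_0Y$, and likewise $\Phi_{\rm up}$
with $r_h\gamma$ in place of $c$. On such a mode $\cK=L\mu-12M\partial_u$, and
$\cL_1\cL_2\bar\cL_{-1}\bar\cL_0Y=L\mu Y$. Equation~(\ref{kerrT}) then reduces to
Eq.~(\ref{schT}), which was derived in another gauge and without the Teukolsky
equation.

\subsection{Diffusion near the Kerr Horizon}

We insert Eq.~(\ref{kerrT}) in Eq.~(\ref{incr}), and treat the horizon term
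first. The weight in Eq.~(\ref{var}) is an even function of $k$, so it commutes
with $\cK$. Hence
\begin{gather}
\langle\Delta T_H^2\rangle=\frac{8G}{R^6}\int_{-\infty}^\infty\frac{dk}{k}
\coth\Bigl(\frac{\pi k}{\kappa}\Bigr)
\frac{4\sin^2(kt/2)\,|\hat g(k)|^2}{k^2+\kappa^2}\,\cW(k), \\
\cW(k)=\sum_{l,m}\frac{1}{|{\cal C}_{lm}|^2}
\Bigl|\int d^2n\,\Sigma\,w\,\cQ Z_{lm}\Bigr|^2_{\omega=k+m\Omega}. \label{W}
\end{gather}
In $\cQ$ we set $\partial_u=-i\omega$. For each of the finitely many values of
$m$, the sum over $l$ is the expectation value of $(\cK^T\cK)^{-1}$ in the smooth
function $\cQ^\dagger\Sigma w_m$, where $w_m$ is the corresponding harmonic of
$w$. The operator $\cK^T\cK$ is elliptic and invertible, and $\omega$ enters only
its lower order terms, polynomially. Thus $\cW$ is finite and continuous.
Equation~(\ref{fejer}) gives
$\langle\Delta T_H^2\rangle/t\to16G\,\cW(0)/\kappa R^6$.

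The variance of $\Delta T_I$ is a similar integral. The angular sum now contains
$\cL_1\cL_2$ in place of $\Sigma\cQ$, and converges uniformly on the support of
$\hat g$. Each term is weighted by $(1+2{\cal N})/|\omega|$. We need two known
properties of the absorption probabilities. For fixed $|a|<M$, superradiant
amplification is bounded uniformly in $\omega$, $l$ and $m$, and hence so is
$|\Gamma_{lm}|$ \cite{TP,SRTC}. Also, $\Gamma_{l0}\to0$ as $\omega\to0$ for each
$l$ \cite{Page76}.

If $m\neq0$, then $\omega$ is bounded away from zero on the support of $\hat g$,
and ${\cal N}=O(1/|k|)$. These modes contribute $O(\ln t)$. If $m=0$, then
$|\omega|(1+2{\cal N})$ is uniformly bounded and tends to zero with $\omega$ for
each $l$. By Eq.~(\ref{fejer}), these modes contribute $o(t)$. Thus
$\langle\Delta T_I^2\rangle=o(t)$, and by the Schwarz inequality so is the cross
term with $\Delta T_H$. We conclude that Eq.~(\ref{defD}) holds for every
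$|a|<M$, with
\begin{equation}
D[w]=\frac{16\pi}{R^4}\sum_{l,m}\frac{1}{|{\cal C}_{lm}|^2}
\Bigl|\int d^2n\,\Sigma\,w\,\cQ Z_{lm}\Bigr|^2_{\omega=m\Omega}. \label{kerrD}
\end{equation}
The diffusion is due entirely to modes at the threshold of superradiance.

The constant vanishes only if $\cQ^\dagger\Sigma w_m=0$ for every $m$. This is an
ordinary differential equation of fourth order in $\theta$, whose leading
coefficient has modulus $\frac12$. The exceptional functions therefore form a
space of dimension at most four for each $m$; when $a=0$ they are the harmonics
with $l=0,1$. In particular, $D[w]>0$ for every nonzero $w$ which vanishes on
some band of latitudes.

For axisymmetric $w$ the result is elementary, since then $\omega=0$. Put
$z=\cos\theta$ and $d=r_+-r_-$, so that $E_0=d$, $E_1=-\mu$ and
$|{\cal C}_{l0}|=L\mu$. The harmonic $Z_{l0}$ is proportional to
$Z=(1-z^2)P_l''/\mu$, for which
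\begin{equation}
\int Z^2d^2n=\frac{4\pi L}{(2l+1)\mu},\qquad \cL_2Z=\sin\theta\,P_l',\qquad
\cL_1\cL_2Z=LP_l .
\end{equation}
Legendre's equation and the identity $r_+d=r_+^2-a^2$ give ${\cal V}Z=0$. This is
a further check on Eq.~(\ref{Q}), because ${\cal V}$ measures the drift of the
generators in $\theta$, and an axisymmetric flow which preserves area has no
such drift. The remaining terms give
\begin{equation}
2\Sigma\,\cQ Z=L\zeta(L\zeta-2d)P_l-2ia(L\zeta-d)(1-z^2)P_l'\equiv Q_l(z),
\end{equation}
and therefore
\begin{equation}
D[w]=\frac{4\pi^2}{R^4}\sum_{l\geq2}\frac{2l+1}{L^3\mu}
\Bigl|\int_{-1}^1w\,Q_l\,dz\Bigr|^2 .
\end{equation}
As an example, take the average over the whole sky, $w=1/4\pi$. Only $l=2$
contributes, with $\int Q_2\,dz=-96a^2/5$, and
\begin{equation}
\kappa^2\langle\Delta T^2\rangle=\frac{8}{15}\,
\frac{a^4}{(r_+^2+a^2)^2}\,\frac{\kappa t}{S}+o(t).
\end{equation}
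Rotation thus makes even the sky-averaged delay diffuse.

At the other extreme, let $w$ be concentrated on a narrow belt of latitude, with
$\int w\,d^2n=1$, and let ${\cal A}=R^2/\int w^2d^2n$ be its effective area on
the horizon. We have $\cW(0)=\|(\cK^T\cK)^{-1/2}\cQ^\dagger\Sigma w\|^2$. The
leading part of $\cQ$ is $(\zeta/2\bar\zeta)\cL_1\cL_2\Lambda$. Apart from a
phase, it contributes an operator with singular values
$\frac12\sqrt{\mu/L}\to\frac12$. The rest of $\cQ$ is of at most third order, and
contributes a compact operator. As the belt shrinks, $w/\|w\|$ tends weakly to
zero, so compact terms drop out and $\cW(0)/\|\Sigma w\|^2\to\frac14$. Hence
\begin{equation}
\lim_{t\to\infty}\frac{1}{\kappa t}
\Bigl\langle\Bigl(\frac{\kappa R^2}{\Sigma}\Delta T\Bigr)^2\Bigr\rangle
=\frac{4G}{\cal A}\,[1+o(1)],\qquad {\cal A}\to0. \label{patch}
\end{equation}
Since $\vartheta(\partial_\chi)=\Sigma/R^2$, the quantity $\kappa R^2T/\Sigma$ is
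the fractional change of $U$ which is equivalent to the delay $T$. Its variance
per e-fold is the inverse of the entropy of the region sampled, whatever the
spin or latitude. Equation~(\ref{Dsph}) gives the same limit for small patches
of the Schwarzschild and de Sitter horizons.

\section{Summary and Conclusions}
\label{sec:sum}

We have found the time delay of rays near the de Sitter, Schwarzschild and
subextremal Kerr horizons as an explicit functional of the radiative data. Its
variance grows linearly in time, with the coefficients in Eqs.~(\ref{law}) and
(\ref{kerrD}). For a few e-folds and low multipoles the delay is of Planck size,
as Ford and Svaiter estimated. After a time $t$ it is larger by a factor of
order $\sqrt{\kappa t}$.

The growth has a simple origin. The vacuum correlation function on the past
horizon is logarithmic in $U$, and late rays probe intervals of $U$ which shrink
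as $e^{-\kappa t}$. Ford and Svaiter work with a two-point function from which
the short distance singularity has been subtracted, and we have not tested their
estimate of that function. However, $\Delta T$ is a gauge invariant observable
whose variance is already finite, so there is nothing to subtract from it. The
same logarithm is responsible for the linear growth of decoherence near Killing
horizons found by Danielson, Satishchandran and Wald \cite{DSW}.

The argument of Ref.~\cite{FS} for the validity of Hawking's derivation required
the fractional uncertainty in $U$ to remain of order $m_p/M$. This fails within
the model itself. On the other hand, a thermal flux requires only that the
effective surface gravity vary slowly \cite{BLSV}, and Eq.~(\ref{temp}) shows
that its sampled fluctuations stay small at all times. This supports their
conclusion on different grounds, although we have not computed the corrected
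particle spectrum.

The closest recent work is that of Freivogel, Speranza and Verlinde \cite{FSV}.
Their observable is the affine length of an ingoing ray, from a chosen starting
point to the horizon. In one regime they find a fractional variance of order
$G/{\cal A}$ times a logarithm of the resolution. Equation~(\ref{patch}) has a
similar form, since $\kappa t$ is the logarithm of a ratio of affine distances.
The observables are different, however. Ours needs no choice of starting point,
is evaluated with its exact coefficient in the full geometry, and extends to
rotating black holes. Fluctuations of order $1/S$, and a random walk of light
travel times, have also been proposed by Verlinde, Zurek and Zhang \cite{VZ} on
the basis of vacuum energy fluctuations in Rindler-AdS. Here the random walk is
derived from free gravitons alone, and accumulates between successive rays.

Our results give the term of first order in $G$, at fixed angular resolution.
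The backreaction of the Hawking flux causes the mass and position of the black
hole to wander as well \cite{passive}. These effects are of higher order in $G$
but grow faster with time, so they must be included in a description of the
whole evaporation. What happens once $\kappa\,\Delta T$ is of order unity lies
beyond the linearized theory.

\end{document}
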